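\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[theorem]{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
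\newcommand{\fS}{\mathfrak{S}}
\newcommand{\oV}{\overline{V}}

\addtocounter{section}{-1}

\begin{document}

\title{The Collapse of Braided Exterior and Symmetric Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

This paper gives bounds on braided exterior and symmetric algebras that hold for every semisimple Lie algebra $\fg$ and do not depend on the highest weights involved. In particular, we prove that the braided exterior algebra of a simple $U_q(\fg)$-module vanishes above degree $(\dim\fg)^3+1$, however large the module is.

Berenstein and Zwicknagl \cite{BZ} attached quadratic algebras $S_\sigma(V)$ and $\Lambda_\sigma(V)$ to each finite-dimensional $U_q(\fg)$-module $V$. They call $V$ \emph{flat} when $S_\sigma(V)$ has the classical Hilbert series. They singled out the non-flat case as the harder goal of the theory, and predicted that there the braided powers would be far simpler than the classical ones. Their evidence came from $\fg=sl_2(\CC)$, where they proved that $\Lambda^4_\sigma V=0$ for every simple $V$. This suggests the following question.

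\begin{problem}\label{prob:exterior}
For a given $\fg$, is the top degree of $\Lambda_\sigma(V)$ bounded as $V$ runs over the simple modules? What governs it when $V$ is not simple?
\end{problem}

The algebra $S_\sigma(V)$ is infinite-dimensional, so its version of the question must allow for polynomial variables.

\begin{problem}\label{prob:symmetric}
Is $S_\sigma(V)$ spanned by monomials in boundedly many generators times elements of bounded degree, with bounds independent of the simple module $V$?
\end{problem}

Flat modules were classified by Zwicknagl \cite{Z1}. Only finitely many simple modules are flat for a given $\fg$, so non-flatness is the rule. Zwicknagl also computed the braided symmetric powers of simple $U_q(sl_2(\CC))$-modules \cite{Z2}. Chirvasitu and Tucker-Simmons \cite{CT} proved for all $V$ that the difference of the symmetric and exterior cubes is the classical one. Hu and Zhang \cite{HZ} treated sums of copies of the $7$-dimensional module for $G_2$. As far as we know, in higher rank the only general bound on the top degree of $\Lambda_\sigma(V)$ has been the classical one, $\dim V$, from \cite[Theorem 2.21]{BZ}.

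We solve both problems for all $\fg$ and all $V$. Put $D=\dim\fg$, let $\fb$ be a Borel subalgebra, and let $s$ be the number of simple summands of $V$. Then
$$s\ \le\ \text{top degree of }\Lambda_\sigma(V)\ \le\ s+D^3$$
(Theorem \ref{th:exterior}). So up to a bounded error the top degree is the length of $V$, and the dimension of $V$ plays no role. The algebra $S_\sigma(V)$ is spanned by ordered monomials in at most $s+\dim\fb$ generators times elements of degree at most $D^3$ (Theorem \ref{th:symmetric}). The exterior bound extends to all Schur functors: the braided Schur power of shape $\kappa$ vanishes once $\kappa$ has more than $D^3$ boxes below its $s$-th row (Theorem \ref{th:schur}).

The proofs make no computation inside $V$. At $q=1$, a braided symmetric or skew tensor becomes a tensor killed by the Cartan trivector $\varphi\in\Lambda^3\fg$ in any three places. We view this as a polynomial identity and prove an effective Nullstellensatz for it (Theorem \ref{th:identity}). Its degree bound depends on the dimension of the space of operators, and not on the space on which they act. Lie theory enters through the fact that a subspace of $\fg$ modulo which $\varphi$ vanishes degenerates to one containing the nilradical of $\fb$.

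Several ideas are borrowed. The vanishing locus of $\varphi$ is the scheme of the Poisson closure of \cite{BZ}. Its orbits are the orbits of $R$-matrix type of Donin and Gurevich \cite{DG}, and their stabilizers give Lagrangian subalgebras as in \cite{Dr,EL}. Green's linear syzygy theorem \cite{Gr} is the model for deducing vanishing in an exterior algebra from the dimension of a degeneracy locus. The use of Bott's theorem on a Grassmannian follows the Kempf--Lascoux--Weyman method \cite{W}; compare the vanishing theorem for Koszul modules in \cite{AFPRW}. Our induction on rank is a quantitative relative of the rank stratification of Sam and Snowden \cite{SS}.

We do not decompose the braided powers into simple modules, and we do not find the best constant in general. For $sl_k(\CC)$ it is at least $\dim\fb$. For $sl_2(\CC)$ we show that it is exactly $\dim\fb=2$, which extends the vanishing theorem of \cite{BZ} to all modules and all shapes (Theorem \ref{th:sl2}).

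\section{Definitions and notation}

Let $\fg=\fn_-\oplus\fh\oplus\fn$ be a nonzero complex semisimple Lie algebra of dimension $D$. Put $\fb=\fh\oplus\fn$ and $\fb_-=\fh\oplus\fn_-$. Let $G$ be the simply connected group of $\fg$, and $B$ the subgroup with Lie algebra $\fb$.

We keep the conventions of \cite[Section 1]{BZ}. Thus $U_q(\fg)$ is a Hopf algebra over $\CC(q)$ built from an invariant form $(\cdot\,|\,\cdot)$ on $\fg$, and $\OO_f$ is its semisimple category of finite-dimensional weight modules. For $V$ in $\OO_f$, we write $\oV$ for the classical limit and $s(V)$ for the number of simple summands, counted with multiplicity.

The normalized braiding $\sigma$ is an involutive module endomorphism of $V\otimes V$. Let $\sigma_i$ be $\sigma$ acting in the factors $i,i+1$ of $V^{\otimes n}$. By definition,
$$S^n_\sigma V=\bigcap_i\ker(\sigma_i-1),\qquad \Lambda^n_\sigma V=\bigcap_i\ker(\sigma_i+1),$$
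$$S_\sigma(V)=T(V)/\langle\Lambda^2_\sigma V\rangle,\qquad \Lambda_\sigma(V)=T(V)/\langle S^2_\sigma V\rangle .$$
The powers and the graded components are related by \cite[Proposition 2.11]{BZ}:
\begin{equation}\label{eq:duality}
S_\sigma(V)_n\cong(S^n_\sigma V^*)^*,\qquad \Lambda_\sigma(V)_n\cong(\Lambda^n_\sigma V^*)^* .
\end{equation}

Let $t\in S^2\fg$ be inverse to $(\cdot\,|\,\cdot)$, and put
$$\varphi=[t_{12},t_{23}]\in\Lambda^3\fg .$$
Under $\fg\cong\fg^*$ this is, up to sign, the form $([x,y]\,|\,z)$. Exterior powers are always regarded as spaces of skew tensors.

We need only two properties of $\sigma$. Below, $\tau$ is the flip.

\smallskip
\noindent{\bf (P1)} If $v,w$ are highest weight vectors, then $\sigma(v\otimes w)=w\otimes v$. Indeed, the $R$-matrix and its opposite multiply $v\otimes w$ by the same power of $q$.

\smallskip
\noindent{\bf (P2)} Let ${\bf A}\subset\CC(q)$ be the local ring at $q=1$, and $h=q-1$. By \cite[Section 3.2]{BZ}, $V$ has an ${\bf A}$-lattice $L$ with $L/hL=\oV$ such that $\sigma=\tau(1+hM)$ for an endomorphism $M$ of $L\otimes_{\bf A}L$. Modulo $h$, the operator $M$ is a nonzero multiple of the skew part $r^-$ of the standard classical $r$-matrix. By the modified classical Yang--Baxter equation,
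$$[r^-_{12},r^-_{13}]+[r^-_{12},r^-_{23}]+[r^-_{13},r^-_{23}]\in\CC^\times\varphi .$$

For a partition $\kappa$ of $n$, let $[\kappa]$ be the simple module over the symmetric group $\fS_n$, and let $S_\kappa$ be the Schur functor. For $s\ge0$ the \emph{tail} of $\kappa$ is
$$|\kappa|_{>s}=\kappa_{s+1}+\kappa_{s+2}+\cdots .$$
By the branching rule, if $[\kappa']$ occurs in the restriction of $[\kappa]$ to $\fS_{n-j}$, then
\begin{equation}\label{eq:branching}
|\kappa'|_{>s}\ \ge\ |\kappa|_{>s}-j .
\end{equation}

\begin{definition}
Let $K^n_\sigma V$ be the largest subspace of $V^{\otimes n}$ that is stable under all $\sigma_i$ and on which $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ for all $i$. It is a $U_q(\fg)$-submodule, and the $\sigma_i$ define an action of $\fS_n$ on it. The \emph{braided Schur power} of shape $\kappa$ is
$$S^\kappa_\sigma V=\operatorname{Hom}_{\fS_n}([\kappa],K^n_\sigma V).$$
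\end{definition}

With $\tau$ in place of $\sigma$ this gives $S_\kappa V$. The shapes $(n)$ and $(1^n)$ give $S^n_\sigma V$ and $\Lambda^n_\sigma V$.

\section{Main results}

\subsection{Braided exterior and Schur powers}

Our first result answers Problem \ref{prob:exterior}.

\begin{maintheorem}\label{th:exterior}
Let $V$ be an object of $\OO_f$ and $s=s(V)$. Then $\Lambda^n_\sigma V\ne0$ for $n\le s$, and
$$\Lambda^n_\sigma V=0\quad\text{for all } n>s+D^3 .$$
The same holds for $\Lambda_\sigma(V)_n$.
\end{maintheorem}

In view of \eqref{eq:duality}, this is the one-column case of the next statement.

\begin{maintheorem}\label{th:schur}
Let $V$ be an object of $\OO_f$ and $s=s(V)$. If $|\kappa|_{>s}=0$, then $S^\kappa_\sigma V\neq0$. If $|\kappa|_{>s}>D^3$, then $S^\kappa_\sigma V=0$.
\end{maintheorem}

The proof is in Section \ref{subsec:schur}. Braided Schur powers describe sums of copies of $V$, as the following corollary shows.

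\begin{corollary}\label{cor:polarization}
For any finite-dimensional trivial module $E$,
$$S^n_\sigma(V\otimes E)\cong\bigoplus_{|\kappa|=n,\ |\kappa|_{>s}\le D^3} S^\kappa_\sigma V\otimes S_\kappa E$$
as modules over $U_q(\fg)$ and $GL(E)$. Hence the case $\dim E=s+D^3$ determines the decomposition for every $E$.
\end{corollary}

\begin{proof}
An element of the left side is a linear map $(E^*)^{\otimes n}\to V^{\otimes n}$ that intertwines the flips with the $\sigma_i$. Its image lies in $K^n_\sigma V$. Now apply Schur--Weyl duality and Theorem \ref{th:schur}. Only partitions with at most $s+D^3$ rows occur, and none of these is killed when $\dim E=s+D^3$.
\end{proof}

Classically one needs $\dim V$ copies for this. For a simple module, Theorem \ref{th:schur} leaves finitely many possibilities for $(\kappa_2,\kappa_3,\dots)$, and in large degree only one survives.

\begin{theorem}\label{th:stable}
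Let $V$ be simple. There is an integer $n_0$, depending on $V$, such that $K^n_\sigma V=S^n_\sigma V$ for $n\ge n_0$. Consequently $S^n_\sigma(V\otimes E)\cong S^n_\sigma V\otimes S^nE$ for $n\ge n_0$ and all trivial modules $E$.
\end{theorem}

This is proved in Section \ref{subsec:stable}.

\subsection{Braided symmetric algebras}

The next result answers Problem \ref{prob:symmetric}.

\begin{maintheorem}\label{th:symmetric}
Let $V$ be an object of $\OO_f$. There exist $v_1,\dots,v_\gamma\in V$, with $\gamma\le s(V)+\dim\fb$, such that $S_\sigma(V)$ is spanned by the elements
$$v_1^{a_1}\cdots v_\gamma^{a_\gamma}\,w,\qquad a_i\ge0,\quad w\in S_\sigma(V)_j,\quad j\le D^3 .$$
\end{maintheorem}

The proof is in Section \ref{subsec:symmetric}. Counting monomials in Theorems \ref{th:exterior} and \ref{th:symmetric} gives the following estimates.

\begin{corollary}
For every simple $V$ and every $n\ge 0$,
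$$\dim\Lambda_\sigma(V)\le(1+\dim V)^{D^3+1},\qquad \dim S_\sigma(V)_n\le(n+1)^{\dim\fb}(1+\dim V)^{D^3}.$$
\end{corollary}

Both bounds are polynomials of fixed degree. The classical values are $2^{\dim V}$ and $\binom{\dim V+n-1}{n}$.

\subsection{The size of the constant}

If $V$ is flat, then $S_\sigma(V)$ is Koszul, and so $\Lambda_\sigma(V^*)$ has top degree $\dim V$ \cite[Propositions 2.11 and 2.28]{BZ}. Theorem \ref{th:exterior} therefore gives $\dim V\le s(V)+D^3$ for flat $V$. This explains, without a case analysis, the finiteness found in \cite{Z1}.

Flat modules also give a lower bound. Let $c(\fg)$ be the least number that can replace $D^3$ in Theorem \ref{th:schur}. The simple $U_q(sl_k(\CC))$-module $V_{2\omega_1}$ is flat \cite{Z1}, and its dimension is $k(k+1)/2=1+\dim\fb$. Thus
$$c(sl_k(\CC))\ge\dim\fb>D/2 .$$
The same module shows that the bound on $\gamma$ in Theorem \ref{th:symmetric} is attained.

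\begin{theorem}\label{th:sl2}
One has $c(sl_2(\CC))=2$. In particular, $\Lambda^n_\sigma V=0$ for every $U_q(sl_2(\CC))$-module $V$ in $\OO_f$ and every $n\ge s(V)+3$.
\end{theorem}

For simple $V$ the last assertion is \cite[Theorem 2.34]{BZ}. A proof of Theorem \ref{th:sl2} is given in Section \ref{subsec:sl2}.

\begin{problem}
Is $c(\fg)\le\dim\fb$ for every $\fg$?
\end{problem}

\subsection{Multilinear identities}

The results above rest on a theorem of linear algebra. Let $\fa,U,W$ be finite-dimensional complex vector spaces with a bilinear map $\fa\times U\to W$, $(x,u)\mapsto xu$. Applying it in each factor, we obtain $p(u)\in W^{\otimes j}$ from $p\in\fa^{\otimes j}$ and $u\in U^{\otimes j}$.

\begin{definition}
A form $\Psi\in(W^{\otimes n})^*$ \emph{satisfies} $p\in\fa^{\otimes j}$ if
$$\Psi\big(\pi(p(u)\otimes w)\big)=0\quad\text{for all }\pi\in\fS_n,\ u\in U^{\otimes j},\ w\in W^{\otimes(n-j)} .$$
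The condition is empty when $j>n$.
\end{definition}

\begin{definition}
Given $\varphi\in\Lambda^3\fa$, a subspace $\fk\subset\fa$ is \emph{null} if the image of $\varphi$ in $\Lambda^3(\fa/\fk)$ is zero.
\end{definition}

\begin{theorem}\label{th:identity}
Let $\dim\fa=D$ and $0\ne\varphi\in\Lambda^3\fa$. Let $s\ge0$ be such that $\dim W/\fk U\le s$ for every null subspace $\fk$. If $[\kappa]$ occurs in the $\fS_n$-module of forms on $W^{\otimes n}$ that satisfy $\varphi$, then $|\kappa|_{>s}\le D^3$.
\end{theorem}

For $s=0$ this says that no nonzero form of degree $n>D^3$ satisfies $\varphi$. The dimensions of $U$ and $W$ do not appear.

\section{Proofs of main results}

\subsection{Complexes on Grassmannians and the proof of Theorem \ref{th:identity}}\label{subsec:identity}

We keep the hypotheses of the theorem. The tensors of degree $j$ satisfied by a form $\Psi$ make up an $\fS_j$-stable subspace of $\fa^{\otimes j}$. If $\Psi$ satisfies $p$, it satisfies $p\otimes p'$ for every $p'$. Hence it also satisfies $p\wedge p'$ when $p$ and $p'$ are skew.

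We say that $\Psi$ has \emph{rank at most $d$} if it satisfies every element of $\Lambda^{d+1}\fa$. We say that $\Psi$ has \emph{tail at least $\ell$} if every constituent $[\kappa]$ of the $\fS_n$-module generated by $\Psi$ has $|\kappa|_{>s}\ge\ell$. A \emph{contraction of $\Psi$ in $j$ places} is a form $w\mapsto\Psi(\pi(y\otimes w))$, with $y\in W^{\otimes j}$ and $\pi\in\fS_n$ fixed. A contraction satisfies every tensor that $\Psi$ does. By \eqref{eq:branching}, it has tail at least $\ell-j$ if $\Psi$ has tail at least $\ell$.

\begin{lemma}\label{le:rank}
Suppose that $p\in\fa^{\otimes j}$ has zero image in $(\fa/\fk)^{\otimes j}$ for every subspace $\fk$ of codimension $d$. Then every form of rank at most $d$ satisfies $p$.
\end{lemma}

\begin{proof}
Such tensors $p$ form a $GL(\fa)\times\fS_j$-submodule of $\fa^{\otimes j}=\bigoplus_\nu S_\nu\fa\otimes[\nu]$, which is a sum of some of these summands. A summand for which $\nu$ has at most $d$ rows has nonzero image in $(\fa/\fk)^{\otimes j}$, so it does not occur. If $\nu$ has more than $d$ rows, then $[\nu]$ is generated by a vector that is skew under $\fS_{d+1}$. The corresponding summand therefore lies in the $\fS_j$-span of $\Lambda^{d+1}\fa\otimes\fa^{\otimes(j-d-1)}$.
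\end{proof}

Let $\varepsilon_{m,e}\in\CC[\fS_m]$ be the sum of the central idempotents of all $[\kappa]$ with $|\kappa|_{>s}>e$. Complexes are graded homologically, and $\fS_m$ acts on the $m$-th tensor power of a complex with the usual signs.

\begin{lemma}\label{le:fibre}
Let $C=(C_1\to C_0)$ be a complex of vector spaces with $\dim H_0(C)\le s$. Then $\varepsilon_{m,e}C^{\otimes m}$ has no homology in degrees $0,1,\dots,e$.
\end{lemma}

\begin{proof}
By the K\"unneth formula, $H_b(C^{\otimes m})$ is induced from the $\fS_{m-b}\times\fS_b$-module
$$H_0(C)^{\otimes(m-b)}\boxtimes\big(H_1(C)^{\otimes b}\otimes\mathrm{sgn}\big).$$
All partitions in the first factor have at most $s$ rows. By Frobenius reciprocity and \eqref{eq:branching}, every constituent $[\kappa]$ of $H_b(C^{\otimes m})$ has $|\kappa|_{>s}\le b$. So $\varepsilon_{m,e}$ kills this module when $b\le e$.
\end{proof}

The following proposition is the main step.

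\begin{proposition}\label{pr:step}
Let $1\le d\le D-1$, and put $e=d(D-d)$ and $J=3(D-d)+4$. Suppose that $\Psi\in(W^{\otimes n})^*$ satisfies $\varphi$, has rank at most $d$, and has tail at least $dJ+e+1$. Then $\Psi$ satisfies every element of $(\Lambda^d\fa)^{\otimes J}$.
\end{proposition}

\begin{proof}
We may assume that $\Psi\neq0$, so that $m=n-dJ$ is positive. The hypotheses are invariant under $\fS_n$. It is therefore enough to fix $u\in U^{\otimes dJ}$ and show that $\Psi(p(u)\otimes w)=0$ for all $p\in(\Lambda^d\fa)^{\otimes J}$ and $w\in W^{\otimes m}$.

Let $Y$ be the Grassmannian of subspaces of codimension $d$ in $\fa$. It has dimension $e$. Let
$$0\to\HH\to\fa\otimes\OO\to\QQ\to0$$
be its tautological sequence, and let $\OO(1)=\Lambda^d\QQ$. Put $R=H^0(Y,\OO(J))$. The natural map $(\Lambda^d\fa)^{\otimes J}\to R$, $p\mapsto\bar p$, is onto by the Borel--Weil theorem. By Lemma \ref{le:rank}, $\Psi$ satisfies every element of its kernel. Hence
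$$\beta(\bar p\otimes w)=\Psi(p(u)\otimes w)$$
is a well-defined linear form on $R\otimes W^{\otimes m}$, and we must prove that $\beta=0$. Put $\varepsilon=\varepsilon_{m,e}$. Each form $\beta(\bar p\otimes\cdot\,)$ is a contraction of $\Psi$ in $dJ$ places, so it has tail at least $e+1$. Thus $\beta=\beta\circ(1\otimes\varepsilon)$, and it suffices to show that $\beta$ vanishes on $R\otimes\varepsilon W^{\otimes m}$.

Consider three complexes of vector bundles on $Y$. The first is
$$\cC=(\HH\otimes U\to W\otimes\OO),$$
in degrees $1$ and $0$, with differential given by the bilinear map. The second is the Koszul complex $\KK=\Lambda^\bullet(\Lambda^3\QQ^*)$ of the section of $\Lambda^3\QQ$ defined by $\varphi$. (For $d\le2$ this is just $\OO$.) The third is
$$\FF=\KK\otimes\varepsilon\,\cC^{\otimes m}\otimes\OO(J).$$
Note that $H^0(\FF_0)=R\otimes\varepsilon W^{\otimes m}$. We will show that $H^0(\FF_1)\to H^0(\FF_0)$ is onto, and that $\beta$ kills its image.

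\smallskip
\emph{Step 1: $\FF$ is exact in degrees $0,\dots,e$.} Let $\fk\in Y$. If $\fk$ is not null, the fibre of $\KK$ at $\fk$ is exact. If $\fk$ is null, then $\dim W/\fk U\le s$, and Lemma \ref{le:fibre} applies to the fibre of $\cC$. In both cases the K\"unneth formula shows that the fibre of $\FF$ is exact in degrees at most $e$. By Nakayama's lemma $\FF_1\to\FF_0$ is onto, so its kernel is a subbundle whose fibres are the kernels on the fibres. Repeating this argument in degrees $1,\dots,e$ proves the claim.

\smallskip
\emph{Step 2: $H^0(\FF_1)\to H^0(\FF_0)$ is onto.} The bundle $\FF_{i+1}$ is a direct summand of a sum of bundles $(\QQ^*)^{\otimes3a}\otimes\HH^{\otimes b}(J)$ with $a+b=i+1$. By Lemma \ref{le:bott} of the Appendix,
\begin{equation}\label{eq:vanishing}
H^i(Y,\FF_{i+1})=0\quad\text{for } i\ge1 .
\end{equation}
Put $Z_0=\FF_0$, and $Z_i=\ker(\FF_i\to\FF_{i-1})$ for $i\ge1$. Step 1 gives exact sequences
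$$0\to Z_{i+1}\to\FF_{i+1}\to Z_i\to0,\qquad 0\le i\le e .$$
The cokernel in question embeds in $H^1(Z_1)$. By \eqref{eq:vanishing} there are embeddings
$$H^1(Z_1)\hookrightarrow H^2(Z_2)\hookrightarrow\cdots\hookrightarrow H^{e+1}(Z_{e+1}).$$
The last group is zero because $\dim Y=e$.

\smallskip
\emph{Step 3: $\beta$ kills the image of $H^0(\FF_1)$.} The bundle $\FF_1$ is the sum of a part coming from $\KK_1$ and a part coming from $\cC_1$.

The first part is present only when $d\ge3$. It is given by the map $\Lambda^3\QQ^*(J)\to\OO(J)$, tensored with $\varepsilon W^{\otimes m}$. Identify $\Lambda^3\QQ^*(J)$ with $\Lambda^{d-3}\QQ(J-1)$, so that this map becomes exterior multiplication by $\varphi$. The sections of $\Lambda^{d-3}\QQ(J-1)$ form a simple $GL(\fa)$-module, so they all come from $\Lambda^{d-3}\fa\otimes(\Lambda^d\fa)^{\otimes(J-1)}$. The image in $R$ is therefore spanned by the classes of tensors $(\varphi\wedge p')\otimes p''$. The form $\Psi$ satisfies these tensors.

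The image of the second part lies in the span of the elements
$$\sum_j\bar p_j\otimes(w'\otimes x_ju'\otimes w''),$$
where $u'\in U$, $w'$ and $w''$ are tensors over $W$, and $\sum_j\bar p_j\otimes x_j\in R\otimes\fa$ is a section of $\HH(J)$. Such a section maps to zero in $\QQ(J)$. This means that $\sum_jp_j\otimes x_j$ has zero image in $(\fa/\fk)^{\otimes(dJ+1)}$ for every $\fk\in Y$. By Lemma \ref{le:rank}, $\Psi$ satisfies this tensor. So $\beta$ kills the displayed element.

Steps 2 and 3 give $\beta=0$.
\end{proof}

We can now prove Theorem \ref{th:identity}. Put
$$c_d=D+\sum_{j=1}^d3j(D+1-j),\qquad 0\le d\le D-1 .$$
We claim that if a nonzero form $\Psi$ satisfies $\varphi$, has rank at most $d$ and has tail at least $\ell$, then $\ell\le c_d$. The proof is by induction on $d$, for forms of all degrees at once.

If $d=0$, then $\Psi$ is a form on a tensor power of $W/\fa U$. The subspace $\fa$ is null, so $\dim W/\fa U\le s$ and $\ell\le0$.

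Let $d\ge1$, and let $e$ and $J$ be as in Proposition \ref{pr:step}. Then
$$d(J-1)=3d(D+1-d)=c_d-c_{d-1},\qquad dJ+e=4d(D+1-d).$$
We have $d(D+1-d)\le c_{d-1}$. For $d=1$ this is an equality, and for $d\ge2$ it follows from $c_{d-1}\ge3(d-1)(D+2-d)$. Hence $dJ+e\le c_d$, and we may assume that $\ell>dJ+e$.

By Proposition \ref{pr:step}, $\Psi$ satisfies all of $(\Lambda^d\fa)^{\otimes J}$. Since $\Psi\ne0$, it does not satisfy the tensor $1$ of degree zero. So there is $j$ with $0\le j\le J-1$ such that $\Psi$ satisfies all of $(\Lambda^d\fa)^{\otimes(j+1)}$, but not all of $(\Lambda^d\fa)^{\otimes j}$. Choose $p\in(\Lambda^d\fa)^{\otimes j}$, $u$ and $\pi$ such that the contraction
$$\Psi'(w)=\Psi\big(\pi(p(u)\otimes w)\big)$$
is nonzero. By the choice of $j$, the form $\Psi'$ satisfies all of $\Lambda^d\fa$, so it has rank at most $d-1$. It also satisfies $\varphi$, and it has tail at least $\ell-d(J-1)$. The inductive hypothesis gives $\ell\le c_{d-1}+d(J-1)=c_d$, as claimed.

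Finally, $\Lambda^D\fa=\varphi\wedge\Lambda^{D-3}\fa$ because $\varphi\ne0$. So every form that satisfies $\varphi$ has rank at most $D-1$. Apply the claim to a nonzero such form of isotypic type $[\kappa]$. This gives
$$|\kappa|_{>s}\le c_{D-1}=\tfrac12(D^3+3D^2-2D)\le D^3,$$
which is the assertion of Theorem \ref{th:identity}. \hfill$\square$

\subsection{Null subspaces and the proof of Theorems \ref{th:exterior} and \ref{th:schur}}\label{subsec:schur}

From now on $\fa=\fg$ and $\varphi$ is the Cartan trivector. A subspace $\fk\subset\fg$ is null exactly when $([x,y]\,|\,z)=0$ for all $x,y,z\in\fk^\perp$.

\begin{lemma}\label{le:null}
Let $\fk\subset\fg$ be a null subspace.

\noindent{\rm(a)} If a finite-dimensional $\fg$-module $W$ has $s$ simple summands, then $\dim W/\fk W\le s$.

\noindent{\rm(b)} Some $G$-conjugate $\fk'$ of $\fk$ satisfies $\fk'+\fb_-=\fg$.
\end{lemma}

\begin{proof}
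Being null is a closed $G$-invariant condition on the Grassmannian. By Borel's fixed point theorem, the closure of the orbit of $\fk$ contains a $B$-stable subspace $\fk_0$, and $\fk_0$ is null.

Suppose that the $B$-stable subspace $\fk_0^\perp$ is not contained in $\fb$. Then it contains a root vector $f_\alpha$ of weight $-\alpha$ with $\alpha>0$. Hence it contains $h_\alpha=[e_\alpha,f_\alpha]$ and $e_\alpha$. This is impossible, since $([e_\alpha,f_\alpha]\,|\,h_\alpha)\ne0$. So $\fk_0^\perp\subset\fb$, that is, $\fk_0\supset\fn$.

It follows that $\dim W/\fk_0W\le\dim W/\fn W=s$ and $\fk_0+\fb_-=\fg$. Both conditions are open, so they hold for some conjugate of $\fk$. The first of them is invariant under conjugation.
\end{proof}

The link with the quantum group is a second order computation, which also underlies \cite[Theorem 2.21]{BZ}. Let $L$ be as in (P2).

\begin{lemma}\label{le:defect}
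The operator $h^{-2}(\sigma_2\sigma_1\sigma_2-\sigma_1\sigma_2\sigma_1)$ preserves $L^{\otimes3}$. Modulo $h$ it is a nonzero multiple of $\tau_{13}\varphi$.
\end{lemma}

\begin{proof}
Put $T=1+hM$. Moving the flips to the left gives
$$\sigma_2\sigma_1\sigma_2-\sigma_1\sigma_2\sigma_1=\tau_{13}(T_{12}T_{13}T_{23}-T_{23}T_{13}T_{12}).$$
Modulo $h^3$, the expression in parentheses equals
$$h^2\big([M_{12},M_{13}]+[M_{12},M_{23}]+[M_{13},M_{23}]\big).$$
Now use (P2).
\end{proof}

\begin{lemma}\label{le:limit}
Put $U=W=\oV^{\,*}$, with the action of $\fg$ as the bilinear map. If $S^\kappa_\sigma V\ne0$, then $[\kappa]$ occurs in the space of forms on $W^{\otimes n}$ that satisfy $\varphi$.
\end{lemma}

\begin{proof}
The ${\bf A}$-module $N=K^n_\sigma V\cap L^{\otimes n}$ is a direct summand of $L^{\otimes n}$, and it is stable under the $\sigma_i$. Hence $N/hN$ is a submodule of $\oV^{\otimes n}=(W^{\otimes n})^*$ for the permutation action of $\fS_n$. The central idempotents of $\fS_n$ have constant coefficients, so $[\kappa]$ occurs in $N/hN$. If $n\ge3$, Lemma \ref{le:defect} shows that $\varphi$, acting in the first three places, kills $N/hN$. By $\fS_n$-stability the same holds in any three places.
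\end{proof}

The vanishing assertion of Theorem \ref{th:schur} now follows from Lemma \ref{le:limit}, Lemma \ref{le:null}(a) and Theorem \ref{th:identity}.

For the other assertion, let $V^+\subset V$ be the span of the highest weight vectors. It has dimension $s$. By (P1), the $\sigma_i$ act on $(V^+)^{\otimes n}$ as ordinary flips. So $K^n_\sigma V$ contains $(V^+)^{\otimes n}$, and hence every $[\kappa]$ with at most $s$ rows.

This gives Theorem \ref{th:schur}. Theorem \ref{th:exterior} follows by taking $\kappa=(1^n)$ and using \eqref{eq:duality}. \hfill$\square$

\subsection{Spherical orbits and the proof of Theorem \ref{th:symmetric}}\label{subsec:symmetric}

Put $s=s(V)$, and let
$$X=\{\psi\in\oV^{\,*}:\ \varphi(\psi\otimes\psi\otimes\psi)=0\}.$$
This closed cone is the set underlying the scheme of \cite[Problem 2.23]{BZ}. The map $x\mapsto x\psi$ embeds $\fg/\fg_\psi$ in $\oV^{\,*}$, so $\psi\in X$ exactly when the stabilizer $\fg_\psi$ is null.

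\begin{lemma}
One has $\dim X\le s+\dim\fb$.
\end{lemma}

\begin{proof}
Let $\psi\in X$, and let $H\subset G$ be its stabilizer. By Lemma \ref{le:null}(b), a Borel subgroup has an open orbit in $G/H$. Thus $H$ is spherical and $\dim G/H\le\dim\fb$. By Lemma \ref{le:null}(a), $\dim(\oV^{\,*})^H\le s$.

Alexeev and Brion \cite[Theorem 3.1]{AB} proved that only finitely many conjugacy classes of spherical subgroups occur as stabilizers of points in a $G$-scheme of finite type. So $X$ is covered by finitely many sets $G\cdot(\oV^{\,*})^H$, each of dimension at most $\dim\fb+s$.
\end{proof}

Put $\gamma=\dim X$. Choose a subspace $V_0\subset\oV$ of dimension $\gamma$ whose annihilator meets $X$ only in $0$. Let $U=\oV$ and $W=\oV/V_0$, with the bilinear map $\fg\times U\to W$ induced by the action.

If $\fk$ is null and $\psi\in\oV^{\,*}$ kills $V_0+\fk\oV$, then $\fg_\psi\supset\fk$ is null. So $\psi\in X$, and hence $\psi=0$. Therefore $\fk U=W$ for every null $\fk$. By Theorem \ref{th:identity}, applied with $0$ in place of $s$, no nonzero form on $W^{\otimes n}$ satisfies $\varphi$ when $n>D^3$.

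Let $A_n$ be the image of $L^{\otimes n}$ in $S_\sigma(V)_n$. It is a finitely generated ${\bf A}$-module that spans $S_\sigma(V)_n$. The graded algebra $\overline A=\bigoplus_nA_n/hA_n$ is generated by $\oV$. It is commutative, because $\sigma\equiv\tau$ modulo $h$.

The projection $V^{\otimes3}\to S_\sigma(V)_3$ is invariant under $\sigma_1$ and $\sigma_2$, so it kills the image of the operator in Lemma \ref{le:defect}. Hence $\varphi(\oV^{\otimes3})$ maps to zero in $\overline A$. A linear form on $\overline A_n/V_0\overline A_{n-1}$ therefore defines a symmetric form on $W^{\otimes n}$ that satisfies $\varphi$. We conclude that
$$\overline A_n=V_0\,\overline A_{n-1}\quad\text{for } n>D^3 .$$

Lift a basis of $V_0$ to $v_1,\dots,v_\gamma\in L$. By induction on $n$ and commutativity, the products $v_1^{a_1}\cdots v_\gamma^{a_\gamma}w$ of degree $n$, with $w\in A_j$ and $j\le D^3$, span $\overline A_n$. By Nakayama's lemma they generate $A_n$. This establishes Theorem \ref{th:symmetric}. \hfill$\square$

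\begin{remark}
These arguments take place at $q=1$. The vanishing in Theorem \ref{th:exterior} and the spanning statement of Theorem \ref{th:symmetric} therefore hold for the Poisson closures of $\Lambda(\oV)$ and $S(\oV)$ as well. We never need to know whether a braided algebra has the same size as the corresponding Poisson closure.
\end{remark}

\subsection{The highest weight orbit and the proof of Theorem \ref{th:stable}}\label{subsec:stable}

Let $V$ be simple with highest weight $\lambda$. We may assume that $\lambda\ne0$. Put $W=\oV^{\,*}$ and $k=D^3+1$, and write $\varphi=\sum\varphi^{abc}x_a\otimes x_b\otimes x_c$. Let $N$ be the quotient of $W^{\otimes k}\otimes S(W)$ by the $S(W)$-submodule generated by the elements
$$\sum\varphi^{abc}\,x_a^{(i)}w\otimes(x_bu)(x_cu'),\qquad w\in W^{\otimes k},\quad u,u'\in W,\quad 1\le i\le k,$$
where $x^{(i)}$ is $x$ acting in the $i$-th factor. This is a finitely generated graded $S(W)$-module with commuting actions of $G$ and $\fS_k$. Let $N'$ be the sum of its nontrivial $\fS_k$-isotypic components.

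The fibre of $N$ at a point $\psi\in W^*=\oV$ is $(W/[P,P]W)^{\otimes k}$, where $P=\fg_\psi^\perp$. Take $\psi$ to be a highest weight vector. Let $\fu$ be the nilradical of the parabolic subalgebra that stabilizes the line $\CC\psi$. Identifying $\fh^*$ with $\fh$, we have $P=\CC\lambda\oplus\fu$. Since $(\lambda\,|\,\alpha)\ne0$ for every root $\alpha$ of $\fu$, it follows that $[P,P]=\fu$. The space $W/\fu W$ is dual to $\oV^{\fu}=\CC\psi$, so it is a line. Thus $N'$ has zero fibre at $\psi$.

The support of $N'$ is a closed $G$-stable cone in $\oV$, and every nonzero such cone contains $\psi$. Hence $N'$ is finite-dimensional. Choose $n_0\ge2k$ such that $N'$ vanishes in all degrees $n-k$ with $n\ge n_0$.

Let $n\ge n_0$. A form on $W^{\otimes n}$ that satisfies $\varphi$ and is symmetric in the last $n-k$ places is a linear form on $N_{n-k}$. It is therefore symmetric in the first $k$ places too. By Lemma \ref{le:limit}, if $S^\kappa_\sigma V\ne0$, then
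\begin{equation}\label{eq:fixed}
[\kappa]^{\fS_{n-k}}=[\kappa]^{\fS_k\times\fS_{n-k}} .
\end{equation}
By Young's rule the right side has dimension at most $1$. The dimension of the left side is the number of standard tableaux of the skew shape $\kappa/(n-k)$.

Suppose that $\kappa\ne(n)$. Theorem \ref{th:schur} gives $1\le n-\kappa_1<k$, and so $\kappa_2<n-k<\kappa_1$. The skew shape then has boxes in the first row and boxes below it, and the two parts share no column. So it has at least two standard tableaux, which contradicts \eqref{eq:fixed}. Hence $K^n_\sigma V=S^n_\sigma V$. The second assertion of Theorem \ref{th:stable} follows from Corollary \ref{cor:polarization}. \hfill$\square$

\subsection{The projective plane and the proof of Theorem \ref{th:sl2}}\label{subsec:sl2}

Let $\fg=sl_2(\CC)$, $U=W=\oV^{\,*}$ and $s=s(V)$. We saw above that $c(\fg)\ge2$. By Lemma \ref{le:limit}, it remains to show that a form $\Psi\in(W^{\otimes n})^*$ that satisfies $\varphi$ and has tail at least $3$ is zero.

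Let $Y=\mathbb P^2$ be the space of lines in $\fg$, with tautological bundle $\HH=\OO(-1)$, and let $\cC=(\HH\otimes W\to W\otimes\OO)$. Every line is null. By Lemmas \ref{le:null}(a) and \ref{le:fibre}, and the argument of Step 1 above, the complex $\TT=\varepsilon_{n,2}\,\cC^{\otimes n}$ is exact in degrees $0,1,2$.

Let $\KK$ be the exact Koszul complex with terms $\KK_b=\HH^{\otimes b}\otimes\Lambda^b\fg^*$. The term of $\cC^{\otimes n}$ of degree $b$ is a sum of copies of $\HH^{\otimes b}\otimes W^{\otimes n}$, indexed by the sequences $i_1<\cdots<i_b$. Map each copy to $\KK_b$ by sending $w\in W^{\otimes n}$ to the skew form
$$(y_1,\dots,y_b)\mapsto\sum_{\pi\in\fS_b}\operatorname{sgn}(\pi)\,\Psi\big(y_{\pi(1)}^{(i_1)}\cdots y_{\pi(b)}^{(i_b)}w\big).$$
Expanding according to the place in which $y_1$ acts shows that this is a chain map. Let $f:\TT\to\KK$ be its restriction.

Since $\varphi$ spans $\Lambda^3\fg$, we have $f_3=0$. Therefore $f_2$ vanishes on $Z=\ker(\TT_2\to\TT_1)$, which is the image of $\TT_3$. So $f$ maps the exact sequence
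$$0\to Z\to\TT_2\to\TT_1\to\TT_0\to0$$
to the exact sequence
$$0\to\OO(-3)\to\KK_2\to\KK_1\to\OO\to0,$$
and it is zero on the first term. The connecting map $H^0(\OO)\to H^2(\OO(-3))$ of the second sequence is an isomorphism, because $\OO(-1)$ and $\OO(-2)$ have no cohomology. By naturality, $f_0$ is zero on $H^0(\TT_0)=\varepsilon_{n,2}W^{\otimes n}$. But $f_0$ is the restriction of $\Psi$, and $\Psi=\Psi\circ\varepsilon_{n,2}$. Hence $\Psi=0$. \hfill$\square$

\section{Appendix: Cohomology on Grassmannians}

Let $Y$, $\HH$ and $\QQ$ be as in the proof of Proposition \ref{pr:step}. The rank of $\QQ$ is $d$. Let $k=D-d$ be the rank of $\HH$.

We use Bott's theorem in the following form \cite[Section 4.1]{W}. Let $\alpha\in\mathbb Z^d$ and $\mu\in\mathbb Z^k$ be non-increasing, and let $(z_1,\dots,z_D)$ be their concatenation. If $H^i(Y,S_\alpha\QQ\otimes S_\mu\HH)\neq0$, then $i$ is the number of pairs $j<j'$ with $z_j-j<z_{j'}-j'$. If $(z_1,\dots,z_D)$ is non-increasing, then $H^0(Y,S_\alpha\QQ\otimes S_\mu\HH)$ is a simple $GL(\fa)$-module.

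\begin{lemma}\label{le:bott}
Let $J=3k+4$. If $i\ge1$ and $a+b\le i+1$, then
$$H^i\big(Y,(\QQ^*)^{\otimes3a}\otimes\HH^{\otimes b}(J)\big)=0 .$$
\end{lemma}

\begin{proof}
The bundle is a sum of bundles $S_\alpha\QQ\otimes S_\mu\HH$, where $\alpha=(J-\nu_d,\dots,J-\nu_1)$, and $\nu$ and $\mu$ are partitions with $|\nu|=3a$ and $|\mu|=b$. Suppose that one of them has nonzero $H^i$. By Bott's theorem, $i$ is the number of pairs $(x,y)$, with $1\le x\le d$ and $1\le y\le k$, such that
\begin{equation}\label{eq:inversion}
\nu_x+\mu_y\ge J+x+y .
\end{equation}

Call $x$ \emph{long} if $\nu_x\ge J$. A long $x$ belongs to at most $k$ of these pairs, and
\begin{equation}\label{eq:long}
\nu_x/3>k+1 .
\end{equation}
For each $y$, let $n_y$ be the number of pairs $(x,y)$ that satisfy \eqref{eq:inversion} with $x$ not long. If $n_y\ge1$, then one of these pairs has $x\ge n_y$. For that pair $\nu_x\le J-1$, so \eqref{eq:inversion} gives
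\begin{equation}\label{eq:short}
\mu_y\ge x+y+1>n_y+1 .
\end{equation}

Add the inequalities \eqref{eq:long} for all long $x$ and the inequalities \eqref{eq:short} for all $y$ with $n_y\ge1$. At least one inequality is present, since $i\ge1$. Each of the $i$ pairs is counted either with its long $x$ or in some $n_y$. We obtain $a+b=|\nu|/3+|\mu|>i+1$, contrary to the hypothesis.
\end{proof}

\end{document}
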